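\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\p{\partial}
\def\f{\frac}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ep{\epsilon}
\def\eo{\varepsilon_0}
\def\ka{\kappa}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\les{\lesssim}
\def\ns{\nabla_{\!\omega}}
\def\Ds{\Delta_\omega}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\sD{\mathscr D}

\begin{document}

\title{Shock formation for the 3D quasilinear wave equation
$-\big(1+(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0$ with short pulse initial data:
a proof by contact transformation}
\author{Claude}
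\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu and Yin proved that, for $1\le p\le p_c=\f1{1-\eo}$, compressive outgoing short pulses of
amplitude $\de^{2-\eo}$ for the equation $-\big(1+(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0$ form
a shock before the time $1+\de^{1-(1-\eo)p}$. We give a short proof of this theorem. An explicit
contact transformation turns the equation into a small perturbation of $\p_\tau\p_y\psi=0$.
One spacetime energy inequality then bounds $\psi$ up to the shock, with no loss of derivatives
and no singular weights. The optical function takes no part in the estimates and is constructed
at the end. The proof also shows that no earlier singularity occurs behind the pulse.
\end{abstract}

\noindent{\bf Keywords:} Short pulse initial data, contact transformation, inverse foliation
density, shock formation

\noindent{\bf Mathematical Subject Classification:} 35L05, 35L67, 35L72

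\tableofcontents

\section{Introduction}\label{S1}

We consider the equation
\begin{equation}\label{eq}
-\big(1+(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0,\qquad t\ge1,\quad x\in\mathbb R^3,
\end{equation}
with data of the short pulse type introduced by Christodoulou \cite{Ch2},
\begin{equation}\label{data}
(\phi,\p_t\phi)(1,x)=\Big(\de^{2-\eo}\phi_0\big(\tfrac{r-1}\de,\om\big),\
\de^{1-\eo}\phi_1\big(\tfrac{r-1}\de,\om\big)\Big).
\end{equation}
Here $p\in\mathbb N$, $0<\eo<1$, $r=|x|$, $\om=x/r$, and the profiles $\phi_0(s,\om)$,
$\phi_1(s,\om)$ belong to $C_0^\infty\big((-1,0)\times\mathbb S^2\big)$. The pulse is made outgoing
by the constraint
\begin{equation}\label{out}
(\p_t+\p_r)^k\phi(1,x)=O\big(\de^{2-\eo-k\max\{0,1-(1-\eo)p\}}\big),\qquad k=1,2.
\end{equation}

For $p>p_c=\f1{1-\eo}$ and small $\de$, the solution is global by Ding, Lu and Yin \cite{DLY}.
For $1\le p\le p_c$, Lu and Yin \cite{LY} proved that an outgoing shock forms. Their work follows
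that of Miao and Yu \cite{MY} on incoming pulses with $p=2$, $\eo=\f12$. A shock is understood in
the sense of \cite{Ch1}. Define the optical function $u$ and the inverse foliation density $\mu$ by
\begin{equation}\label{eik}
\big(1+(\p_t\phi)^p\big)(\p_tu)^2=|\nabla_xu|^2,\quad \p_tu>0,\quad u(1,x)=1-r,\qquad
\mu=\f1{\big(1+(\p_t\phi)^p\big)\p_tu}.
\end{equation}
An outgoing shock forms when $\mu\to0$ and $\p^2\phi$ blows up, while $\p\phi$ stays bounded.

The purpose of this paper is to give a short proof of the theorem of Lu and Yin. Put
\[
\si=\de^{(1-\eo)p},\qquad \ka=\de/\si,\qquad \phi_+=\tfrac12(\phi_1-\p_s\phi_0).
\]

\begin{theorem}\label{main}
Let $1\le p\le p_c$, and let \eqref{out} hold for $k=1$. Suppose that at some point
$(s_0,\om_0)$,
\begin{equation}\label{comp}
\phi_1^{p-1}\p_s\phi_1>\f2p\quad\text{if }p<p_c,\qquad\qquad
\phi_1^{p-1}\p_s\phi_1>\f{(p-1)2^p}{(2^{p-1}-1)p}\quad\text{if }p=p_c.
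\end{equation}
Then for small $\de>0$ the maximal smooth solution of \eqref{eq}--\eqref{data} is defined on
$[1,T_*)\times\mathbb R^3$ with $T_*<t^*=1+\de^{1-(1-\eo)p}$, and an outgoing shock forms at
$T_*$. More precisely:
\begin{itemize}
\item[(i)] $|\p\phi|\les\de^{1-\eo}$ everywhere and $|\p^2\phi|\les\de^{-\eo}$ for $r\le t-2\de$,
whereas $\|\p^2\phi(t)\|_{L^\infty}\to\infty$ as $t\to T_*$.
\item[(ii)] In $\{1\le t<T_*,\ 0\le t-r\le2\de\}$ the function $u$ is smooth,
\begin{equation}\label{mu}
0<\mu=1-\f1{2\ka}\,\p_s(\phi_+^p)\Big(-\f u\de,\om\Big)\int_1^t\f{dt'}{t'^p}+O(\si),
\end{equation}
and $\min\mu(t,\cdot)\to0$ as $t\to T_*$.
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{LY}, the profiles may depend on $\de$. They are then bounded in each $C^k$ uniformly
in $\de$, and \eqref{comp} is understood to hold with a margin independent of $\de$.
\end{remark}

\begin{remark}
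Theorem \ref{main} contains \cite[Theorem 1.1]{LY}. By \eqref{mu}, the shock lies in the region
$0\le u\le\de$ studied there. Here the solution is also controlled in the rest of $\mathbb R^3$,
and the case $k=2$ of \eqref{out} is not used. Ding, Xin and Yin \cite{DXY1} have already
pointed out that such constraints are not needed for shock formation.
\end{remark}

\begin{remark}
The proofs in \cite{LY,MY} follow the geometric method of Christodoulou \cite{Ch1} (see also
\cite{Sp}), as do those of the recent short pulse results \cite{DXY1,DXY2}. That method commutes
the equation with vector fields built from $u$. It loses a derivative, which is recovered by
modified quantities and elliptic estimates. The top order energies may then grow like negative
powers of $\mu$, and a descent scheme is needed. Alinhac's earlier method \cite{Al1,Al2} uses a
Nash--Moser iteration and a nondegeneracy condition, which \eqref{comp} does not provide. For the
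Euler equations, Shkoller and Vicol \cite{SV} avoid the loss of derivatives by weighted estimates
for a system that couples the fluid to the geometry of the characteristic surfaces.
\end{remark}

Let us describe the proof. In the variables $\tau=(t-1)/\ka$ and $z=(t-r)/\de$, the derivative
$v=f_z$ of $f=\de^{\eo-2}r\phi$ formally solves a Burgers equation $v_\tau+\La'(\tau)v^pv_z=0$, up
to terms with a factor $\si$. We apply to the \emph{full} equation the contact transformation
that solves this Burgers equation:
\begin{equation}\label{contact}
y=z-\La f_z^p,\qquad \psi=f-\f p{p+1}\La f_z^{p+1}.
\end{equation}
The argument then rests on three observations.

$\bullet$ The new unknown solves one scalar second order equation, of the form
$2\psi_{\tau y}=\si(\cdots)$. The Jacobian $J=\p z/\p y$, which vanishes at the shock, occurs in no
denominator. The change of variables is expressed by $\psi_y$, so it needs no separate estimate.

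$\bullet$ The linearized operator degenerates at $J=0$, but $J$ is strictly decreasing there.
Hence a multiplier controls all first derivatives in spacetime $L^2$, with no factor of $J$.

$\bullet$ After commuting with $\p_\tau$, $\p_y$ and the ordinary rotations, every error term is
$O(\sqrt\si)$ relative to this norm. So the estimates of all orders close in one step.

For $p=1$, the substitution $z=y+\La v$ is the one used by Grava, Klein and Eggers \cite{GKE} for
the dispersionless Kadomtsev--Petviashvili equation, following the implicit solution formulas of
Manakov and Santini \cite{MS}. They observed numerically that the transformed solution stays
smooth at the gradient catastrophe. Resolving singularities by contact geometry is a classical
idea; see \cite{Ts}. Using the sign of the derivative of the Jacobian in an energy estimate goes
back to \cite{Al1,Ch1}. What we add is that the equation for the transformed potential $\psi$
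admits closed energy estimates up to the shock.

Section \ref{S2} treats a short initial time interval and derives the equation for $\psi$.
Section \ref{S3} sets up the bootstrap argument. The energy inequality is proved in Section
\ref{S4}, and the bootstrap is closed in Section \ref{S5}. Theorem \ref{main} is deduced in
Section \ref{S6}. We use the following conventions.
\begin{itemize}
\item $\eta=\de^2/\si=\ka^2\si$. Since $p\le p_c$, we have $\ka\le1$, $\de\le\si$ and $\eta\le\si$.
\item $\Om_1,\Om_2,\Om_3$ are the rotation fields, and $\ns$, $\Ds$ are the gradient and Laplacian
of the unit sphere. Thus $|\ns h|^2=\sum(\Om_ih)^2$ and $\Ds=\sum\Om_i^2$.
\item Constants in $\les$, $O(\cdot)$ and $C$ depend neither on $\de$ nor on the bootstrap
constant $M$. Those in $O_M(\cdot)$ and $C_M$ may depend on $M$. The parameter $\de$ is chosen
small after $M$ and the number of derivatives have been fixed.
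\end{itemize}

\section{Some preliminaries}\label{S2}

We quote two standard facts on the Cauchy problem; see \cite[Chapter 2]{Ma} and
\cite[Chapter I]{So}. First, for $C_0^\infty$ data with $1+(\p_t\phi)^p>0$, equation \eqref{eq} has
a unique maximal smooth solution with $1+(\p_t\phi)^p>0$, and its lifespan $T_*$ satisfies
\begin{equation}\label{cont}
T_*<\infty\quad\Longrightarrow\quad
\sup_{[1,T_*)\times\mathbb R^3}\Big(|\p\phi|+|\p^2\phi|+\f1{1+(\p_t\phi)^p}\Big)=\infty.
\end{equation}
Second, the support spreads with speed at most one. For \eqref{data} it therefore lies in
$2-\de-t\le r\le t$.

\subsection{Rescaling}

Set
\[
\tau=\f{t-1}\ka,\qquad z=\f{t-r}\de,\qquad r\phi=\de^{2-\eo}f(\tau,z,\om).
\]
Then $t=1+\ka\tau$, $r=t-\si\ka z$, $f=0$ for $z\le0$, and
\begin{equation}\label{cart}
\de\p_t=\p_z+\si\p_\tau,\qquad \de\nabla_x=-\om\p_z+\de r^{-1}\ns.
\end{equation}
We have $(\p_t\phi)^p=\si q$ with $q=r^{-p}(f_z+\si f_\tau)^p$, so \eqref{eq} reads
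\begin{equation}\label{f1}
(1+\si q)(\p_z+\si\p_\tau)^2f=f_{zz}+\de^2r^{-2}\Ds f.
\end{equation}
Dividing by $\si(1+\si q)$ gives
\begin{equation}\label{f2}
2f_{\tau z}+t^{-p}f_z^pf_{zz}+\si(f_{\tau\tau}+Af_{zz})-\eta B\Ds f=0,
\end{equation}
where
\[
A=\f1\si\Big(\f q{1+\si q}-t^{-p}f_z^p\Big),\qquad B=\f1{r^2(1+\si q)}.
\]
Both $A$ and $B$ are smooth functions of $(\si,\ka,\tau,z,f_\tau,f_z)$ up to $\si=0$, and
$B=t^{-2}$ at $\si=0$. Define
\[
\tau_0=2\si,\qquad \La(\tau)=\f12\int_{\tau_0}^\tau\f{d\tau'}{(1+\ka\tau')^p},\qquad
v_0(y,\om)=\phi_+(-y,\om),\qquad g=\p_y(v_0^p).
\]

The case $k=1$ of \eqref{out} says that $\phi_1+\p_s\phi_0=O(\si)$. The interpolation inequality
$\|h\|_{C^n}^2\les\|h\|_{C^0}\|h\|_{C^{2n}}$ then gives
\begin{equation}\label{in}
\phi_1+\p_s\phi_0=O(\sqrt\si)\quad\text{in every }C^n.
\end{equation}
In particular $g(-s_0,\om_0)=-p\,\phi_1^{p-1}\p_s\phi_1(s_0,\om_0)+O(\sqrt\si)$. As $\de\to0$, the
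number $\La(1)$ tends to $\f12$ if $p<p_c$, and to $\f{2^{p-1}-1}{(p-1)2^p}$ if $p=p_c$. So
\eqref{comp} provides $\tau_1\in(0,1)$ and $c>0$, independent of $\de$, such that
\begin{equation}\label{neg}
1+\La(\tau_1)g(-s_0,\om_0)\le-c.
\end{equation}
From now on we work in the range
\[
0\le\tau<\bar\tau:=\min\{\tau_1,(T_*-1)/\ka\}.
\]
In this range $1\les r\le2$ on the support of $\phi$.

\subsection{The local solution}

The usual energy inequality will suffice for $\tau\le\tau_0$, and also behind the pulse. Let
$\Sigma_t$ be either $\mathbb R^3$ or the ball $\{r\le t-2\de\}$. With
$Z\in\{\de\p_t,\de\p_{x^i},\Om_i\}$, set
\[
U_k^2=\de^{2\eo-2}\sum_{|\al|\le k}|\p Z^\al\phi|^2,\qquad
E_k=\de^{2\eo-3}\sum_{|\al|\le k}\int_{\Sigma_t}
\Big((1+\si q)|\p_tZ^\al\phi|^2+|\nabla_xZ^\al\phi|^2\Big)dx.
\]

\begin{lemma}\label{Lstd}
Let $k\ge4$. As long as $\de^{-1}\int_{\Sigma_t}U_k^2\,dx\le M$, this quantity is comparable to
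$E_k$, and
\[
\sup_{\Sigma_t}U_{k-2}^2\les E_k,\qquad
\f{dE_k}{d\tau}\le C_ME_k+\f C\si\sup_{\p\Sigma_t}U_k^2.
\]
The last term is absent if $\Sigma_t=\mathbb R^3$.
\end{lemma}

\begin{proof}
Since $\de^{-1}dx=r^2dz\,d\om$, the embedding $H^2\subset L^\infty$ in the variables $(z,\om)$
gives $U_{k-2}^2\les\de^{-1}\int_{\Sigma_t}U_k^2\,dx$. Hence $\si q=O_M(\si)$, and the first two
claims follow.

For $|\al|\le k$, the expression $(1+\si q)\p_t^2Z^\al\phi-\Delta Z^\al\phi$ is a linear
combination of products $\de^{-1}\prod_{i=0}^p\p_tZ^{\be_i}\phi$ with $|\be_i|\le k$ and
$\sum|\be_i|\le k+1$. At most one $|\be_i|$ exceeds $k-2$, so each product is bounded by
$C_M\ka^{-1}\de^{1-\eo}U_k$. Also $|\p_t(\si q)|\le C_M\ka^{-1}$. Multiplying by $\p_tZ^\al\phi$
and integrating over $\Sigma_t$, we get
$dE_k/dt\le C_M\ka^{-1}E_k+C\de^{-1}\sup_{\p\Sigma_t}U_k^2$. Finally $d/d\tau=\ka\,d/dt$.
\end{proof}

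By the time $\tau_0$ the incoming part of the wave has left the region $z\le4$, and derivatives in
$\tau$ become bounded there. This observation is also used in \cite{DXY1,DXY2}.

\begin{lemma}\label{Lloc}
Fix $n$ and put $\theta=\tau/\si$. For small $\de$ we have $\bar\tau>\tau_0$. For $0\le\theta\le2$,
in the $C^n$ norm of the variables $(\theta,z,\om)$,
\begin{equation}\label{loc}
f=O(1),\qquad f_\theta=O(\sqrt\si),\qquad f_\theta+2f_z=2v_0(z,\om)+O(\si).
\end{equation}
On $\{\tau=\tau_0,\ z\le4\}$, the derivatives of $f$ in $(\tau,z,\om)$ of order at most $n$ are
$O(1)$, and $f_z=v_0+O(\si)$ in the $C^n$ norm of $(z,\om)$.
\end{lemma}

\begin{proof}
Take $\Sigma_t=\mathbb R^3$ and any fixed $k\ge4$. By \eqref{eq} and \eqref{data}, $E_k\les1$ at
$t=1$. By Lemma \ref{Lstd} and continuity, $E_k$ grows at most by the factor $e^{2\si C_M}\le2$ for
$\tau\le\tau_0$. So $\bar\tau>\tau_0$ by \eqref{cont}. For these times $f$ is supported in
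$0\le z\le5$, and we obtain $f=O(1)$ in every $C^n$. Now write \eqref{f1} as
\[
\p_\theta(\p_\theta+2\p_z)f=\si\mathcal N,\qquad
\mathcal N=\eta r^{-2}\Ds f-r^{-p}(f_\theta+f_z)^p(\p_\theta+\p_z)^2f.
\]
At $\theta=0$ we have $f_\theta=(\phi_1+\p_s\phi_0)(-z,\om)+O(\de)$ and $f_\theta+2f_z=2v_0+O(\de)$.
Integrating along $\p_\theta+2\p_z$ and along $\p_\theta$, and using \eqref{in}, gives \eqref{loc}.

We claim that $\p_\theta^if=O(\si^i)$ in every $C^n$ on the wedge $0\le z\le2\theta\le4$. Suppose
this holds for all orders up to $i$. Since $\p_\theta r=\de\le\si$, the Leibniz rule gives
\[
(\p_\theta+2\p_z)\p_\theta^{i+1}f=\si\p_\theta^i\mathcal N=O(\si^{i+1}).
\]
Followed backwards, the integral lines of $\p_\theta+2\p_z$ stay in the wedge until they meet
$z=0$, where $f$ vanishes to infinite order. The claim follows by induction. As
$\p_\tau=\si^{-1}\p_\theta$, the claim and \eqref{loc} give the last assertion.
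\end{proof}

\subsection{The contact transformation}

For $\tau\ge\tau_0$, define $y$ and $\psi$ by \eqref{contact}. Where $\p y/\p z>0$ we use
$(\tau,y,\om)$ as coordinates. \emph{Derivatives of $f$ are always taken in $(\tau,z,\om)$. All
other derivatives are from now on taken in $(\tau,y,\om)$, unless stated otherwise.}

Differentiating \eqref{contact}, we find that the terms containing $df_z$ cancel in
\[
d\psi-f_z\,dy=df-f_z\,dz+\f{\La'}{p+1}f_z^{p+1}d\tau.
\]
Therefore
\begin{equation}\label{first}
\psi_y=f_z,\qquad \ns\psi=\ns f,\qquad \psi_\tau=f_\tau+\f{\La'}{p+1}f_z^{p+1},\qquad
z=y+\La\psi_y^p.
\end{equation}
Thus $A$ and $B$ are smooth functions of $(\si,\ka,\tau,y,\psi_\tau,\psi_y)$, and so are
\[
b=p\La\psi_y^{p-1},\qquad \ell=\La'\psi_y^p,\qquad \lambda=\f{\La''}{p+1}\psi_y^{p+1}.
\]
In this notation
\begin{equation}\label{J}
J:=z_y=1+b\psi_{yy},\qquad z_\tau=\ell+b\psi_{\tau y},\qquad \ns z=b\ns\psi_y,
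\end{equation}
and the derivatives in the old coordinates are
\begin{equation}\label{chain}
\p_z=\f1J\p_y,\qquad \p_\tau\big|_z=\p_\tau-\f{z_\tau}J\p_y,\qquad
\Om_i\big|_z=\Om_i-\f{\Om_iz}J\p_y.
\end{equation}

\begin{lemma}\label{Leq}
The function $\psi$ satisfies
\begin{equation}\label{psi}
F:=2\psi_{\tau y}+\si(J\psi_{\tau\tau}+R)-\eta B\big(J\Ds\psi-b|\ns\psi_y|^2\big)=0,
\end{equation}
where $R=(A+\ell^2)\psi_{yy}-2\ell\psi_{\tau y}-b\psi_{\tau y}^2-\lambda J$.
\end{lemma}

\begin{proof}
Since $2\La'=t^{-p}$, formulas \eqref{first}--\eqref{chain} give
\begin{align*}
&J(2f_{\tau z}+t^{-p}f_z^pf_{zz})=2J\p_z(\psi_\tau)=2\psi_{\tau y},\qquad
Jf_{zz}=\psi_{yy},\qquad J\Ds f=J\Ds\psi-b|\ns\psi_y|^2,\\
&Jf_{\tau\tau}=J(\psi_{\tau\tau}-\ell\psi_{\tau y}-\lambda)-z_\tau(\psi_{\tau y}-\ell\psi_{yy})
=J(\psi_{\tau\tau}-\lambda)+\ell^2\psi_{yy}-2\ell\psi_{\tau y}-b\psi_{\tau y}^2.
\end{align*}
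So \eqref{psi} is \eqref{f2} multiplied by $J$.
\end{proof}

Differentiate $F$ with respect to the second derivatives of $\psi$, recalling that
$J=1+b\psi_{yy}$. The principal part of the linearized operator is found to be
$(1-\si z_\tau)P$, where
\begin{equation}\label{P}
Ph=2L(h_y)+\si jh_{\tau\tau}-\eta m\Ds h,\qquad L=\p_\tau+\si a\p_y+\eta\,e\cdot\ns,
\end{equation}
and
\[
(a,e,j,m)=\f{(\gamma/2,\ B\ns z,\ J,\ BJ)}{1-\si z_\tau},\qquad
\gamma=A+\ell^2+b(\psi_{\tau\tau}-\lambda-\ka^2B\Ds\psi).
\]
The quadratic form associated with $P$ is
\begin{equation}\label{Q}
Q(h)=2h_yLh+\si jh_\tau^2-\eta m|\ns h|^2.
\end{equation}

\section{Bootstrap assumptions and $L^\infty$ estimates}\label{S3}

Fix $N\ge8$; the value $N=8$ is enough for Theorem \ref{main}. Let $\Ga$ denote any of
$\p_\tau,\p_y,\Om_1,\Om_2,\Om_3$. For $\tau_0\le\tau'<\bar\tau$, set
\[
S_\tau=\{\tau\}\times[0,4-\tau]\times\mathbb S^2,\qquad
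\cD=\bigcup_{\tau_0\le\tau\le\tau'}S_\tau,
\]
with the measures $dy\,d\om$ and $d\tau\,dy\,d\om$. The bootstrap assumptions are as follows.
\begin{itemize}
\item[(B1)] For all $\tau\in[\tau_0,\tau']$ and $\om\in\mathbb S^2$, the map $z\mapsto y$ has
positive derivative on some interval $[0,\zeta(\tau,\om)]$ and sends it onto $[0,4-\tau]$.
\item[(B2)] $|\Ga^\al\psi|\le M$ in $\cD$ for $|\al|\le N-2$.
\end{itemize}
By (B1), $\psi$ is smooth in $\cD$, it vanishes to infinite order at $y=0$, and $J>0$. No
quantitative lower bound on $J$ is assumed.

At $\tau_0$ we have $\La=0$ and $y=z$. Lemma \ref{Lloc} and the inverse function theorem give
\begin{equation}\label{init}
\sum_{|\al|\le N+1}|\Ga^\al\psi|\les1\quad\text{on }S_{\tau_0},\qquad
\|\psi_y-v_0\|_{C^N(S_{\tau_0})}\les\si.
\end{equation}

\begin{proposition}\label{Pinf}
Assume {\rm(B1)} and {\rm(B2)}. Then $a,e,j,m$ are $O_M(1)$ in $C^{N-4}(\cD)$, $0<j\le5m$, and
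\begin{equation}\label{approx}
\psi_y=v_0+O_M(\si)\ \text{ in }C^{N-4}(\cD),\qquad J=1+\La g+O_M(\si)\ \text{ in }C^1(\cD).
\end{equation}
Moreover, there are $K,c_0>0$ and $\ep\in(0,\f14]$, independent of $M$ and $\de$, such that
\begin{equation}\label{key}
m_\tau+\ep m_y-Km\le-c_0\quad\text{in }\cD.
\end{equation}
\end{proposition}

\begin{proof}
The coefficients of $P$ contain at most two derivatives of $\psi$, so (B2) bounds them in
$C^{N-4}$. In the same way, \eqref{psi} gives $\psi_{\tau y}=O_M(\si)$ in $C^{N-4}$. Integrating
in $\tau$ and using \eqref{init} and $J=1+\La\p_y(\psi_y^p)$, we get \eqref{approx}. Since
$B=t^{-2}+O_M(\si)$ in $C^1$ and $t\le2$, we also get $0<j\le5m$ and
\[
m=t^{-2}(1+\La g)+O_M(\si)\quad\text{in }C^1(\cD).
\]
Hence $m+|m_\tau|+|m_y|\le C_0$ for some $C_0\ge1$ independent of $M$. Choose
\[
c_0=2^{-p-5},\qquad \ep=c_0/C_0,\qquad K=10(C_0+1).
\]
At a point where $g\le-1$,
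\[
m_\tau=\tfrac12t^{-p-2}g-2\ka t^{-1}m+O_M(\si)\le-4c_0+O_M(\si),
\]
and \eqref{key} follows because $\ep|m_y|\le c_0$ and $m>0$. At a point where $g>-1$, we have
$m\ge\f1{10}$ because $0\le\La\le\f12$. There the left side of \eqref{key} is at most
$C_0-K/10=-1$.
\end{proof}

\section{Energy estimates for the linearized equation}\label{S4}

Write $|Dh|^2=h_\tau^2+h_y^2+\eta|\ns h|^2$. This expression contains no factor of $J$.

\begin{proposition}\label{Pen}
Assume {\rm(B1)} and {\rm(B2)}. If $h\in C^\infty(\cD)$ and $dh=0$ on $y=0$, then
\begin{equation}\label{energy}
\int_{\cD}|Dh|^2\les\int_{S_{\tau_0}}|Dh|^2+\int_{\cD}|Ph|^2,
\end{equation}
with a constant independent of $M$, $\de$ and $\tau'$.
\end{proposition}

\begin{proof}
Let $G$ be the symmetric tensor with $Q(h)=G^{\nu\rho}h_\nu h_\rho$. We use the multiplier
$X=L+\ep\p_y$ and the current
\[
V^\nu=2(Xh)G^{\nu\rho}h_\rho-Q(h)X^\nu.
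\]

\textbf{Step 1. The divergence of $V$.}
Let $\sD$ be the connection of the fixed product metric on $\mathbb R^2\times\mathbb S^2$. Then
$Ph=G^{\nu\rho}\sD_\nu\sD_\rho h$, and the product rule gives
\begin{align*}
\operatorname{div}V={}&2(Xh)Ph-(\sD_XG)^{\nu\rho}h_\nu h_\rho\\
&+2(Xh)(\sD_\nu G^{\nu\rho})h_\rho+2G^{\nu\rho}h_\rho\,(\sD_\nu X)h-Q(h)\operatorname{div}X.
\end{align*}
In $G$ and $X$, a derivative can only fall on $\si a$, $\si j$, $\eta e$ or $\eta m$. Angular
derivatives of $h$ accompany only the last two, and $\eta|\ns h|\le\sqrt\si\,|Dh|$. So
$(\sD_\nu G^{\nu\rho})h_\rho$ and $(\sD_\nu X)h=(\sD_\nu L)h$ are $O_M(\sqrt\si)|Dh|$, and
$\operatorname{div}X=O_M(\si)$. Also $Xh$ and $G^{\nu\rho}h_\rho$ are $O(|Dh|)$, and
$Q(h)=O(|Dh|^2)$. The second line is therefore $O_M(\sqrt\si)|Dh|^2$. In the first line,
\[
(\sD_XG)^{\nu\rho}h_\nu h_\rho=2h_y(\sD_XL)h+\si(Xj)h_\tau^2-\eta(Xm)|\ns h|^2.
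\]
We conclude that
\begin{equation}\label{div}
\operatorname{div}V=2(Xh)Ph+\eta(m_\tau+\ep m_y)|\ns h|^2+O_M(\sqrt\si)|Dh|^2.
\end{equation}

\textbf{Step 2. The signs of the fluxes.}
Put $\cE=2\ep h_y^2+\si jh_\tau^2+\eta m|\ns h|^2\ge0$. Since
$G^{\tau\rho}h_\rho=h_y+\si jh_\tau$ and $G^{y\rho}h_\rho=Lh+\si ah_y$, we have the exact formulas
\begin{equation}\label{flux}
\begin{split}
V^\tau&=\cE+2\si jh_\tau\big((\ep+\si a)h_y+\eta\,e\cdot\ns h\big),\\
V^y&=2(Lh)^2+2\ep\si ah_y^2+(\ep+\si a)\big(\eta m|\ns h|^2-\si jh_\tau^2\big).
\end{split}
\end{equation}
Because $0<j\le5m\les1$, each of $\sqrt{\si j}\,|h_\tau|$, $\sqrt j\,|h_y|$ and
$\sqrt{\eta j}\,|\ns h|$ is $O(\sqrt\cE)$. Hence
\[
|V^\tau-\cE|\le C_M\sqrt\si\,\cE,\qquad V^y\ge-(\ep+C_M\si)\cE.
\]
As $\ep\le\f14$, it follows that, however small $J$ is,
\begin{equation}\label{sign}
0\le V^\tau\les|Dh|^2,\qquad V^\tau+V^y\ge0.
\end{equation}

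\textbf{Step 3. Integration with a weight.}
Let $W=\exp(-K\tau-y)$, so that $1\les W\le1$ in $\cD$. By \eqref{div}, \eqref{flux} and
\eqref{key},
\begin{align*}
W^{-1}\operatorname{div}(WV)&=\operatorname{div}V-KV^\tau-V^y\\
&=2(Xh)Ph-2h_\tau^2-2K\ep h_y^2+\eta\big(m_\tau+\ep m_y-(K+\ep)m\big)|\ns h|^2\\
&\quad+O_M(\sqrt\si)|Dh|^2\\
&\le C|Ph|^2-c_1|Dh|^2,
\end{align*}
where $C$ and $c_1>0$ are independent of $M$. Multiply by $W$ and integrate over $\cD$. The
outward flux is zero on $y=0$. It is $WV^\tau$ on $S_{\tau'}$ and a positive multiple of
$V^\tau+V^y$ on $y+\tau=4$, and both are nonnegative by \eqref{sign}. On $S_{\tau_0}$ it is
$-WV^\tau\ge-C|Dh|^2$. This proves \eqref{energy}.
\end{proof}

\section{Error estimates}\label{S5}

\begin{lemma}\label{Lerr}
Assume {\rm(B1)} and {\rm(B2)}. For $|\al|\le N$, we have in $\cD$
\[
|P\Ga^\al\psi|\le C_M\sqrt\si\Big(1+\sum_{|\be|\le N}|D\Ga^\be\psi|\Big).
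\]
\end{lemma}

\begin{proof}
For $\al=0$, we have $P\psi=2\psi_{\tau y}+O_M(\si)=O_M(\si)$. Let $|\al|\ge1$, and write
\eqref{psi} as
\[
2\psi_{\tau y}+\si F_1-\eta F_2=0.
\]
Here $F_1$ is a smooth function of $\si,\ka,\tau,y$ and
$\psi_\tau,\psi_y,\psi_{\tau\tau},\psi_{\tau y},\psi_{yy}$. The function $F_2$ depends in addition
on $\Om_i\psi_y$ and $\Ds\psi$. The fields $\Ga$ commute with $\p_\tau$, $\p_y$ and $\Ds$, and
$[\Ga^\al,\Om_i]$ is a linear combination of the $\Ga^\be$ with $|\be|\le|\al|$.

Apply $\Ga^\al$ and use the chain rule. By the definition of $P$, the terms with $|\al|+2$
derivatives on one factor add up to $(1-\si z_\tau)P\Ga^\al\psi$. Every other term is $\si$ or
$\eta$, times a coefficient $O_M(1)$, times a possibly empty product of derivatives of $\psi$ of
order at most $N+1$. Since $N/2+2\le N-2$, (B2) bounds all factors of such a product except
possibly one.

In a term coming from $\si F_1$, the exceptional factor is $\p_\tau\Ga^\be\psi$ or
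$\p_y\Ga^\be\psi$ with $|\be|\le N$. The term is then at most $C_M\si|D\Ga^\be\psi|$. In a term
coming from $\eta F_2$, the exceptional factor is $\Ga\Ga^\be\psi$ with $|\be|\le N$, and
$\eta|\Ga\Ga^\be\psi|\le\sqrt\eta\,|D\Ga^\be\psi|$. Terms with no exceptional factor are
$O_M(\si)$. Since $\eta\le\si$, the lemma follows.
\end{proof}

\begin{proposition}\label{Pclose}
There is a constant $M$ such that, for small $\de$, {\rm(B1)} and {\rm(B2)} hold for every
$\tau'\in[\tau_0,\bar\tau)$.
\end{proposition}

\begin{proof}
Assume (B1) and (B2) for some $\tau'$, and let
$I=\sum_{|\al|\le N}\int_{\cD}|D\Ga^\al\psi|^2$, which is finite. By \eqref{init}, Proposition
\ref{Pen} and Lemma \ref{Lerr},
\[
I\le C+C_M\si(1+I).
\]
Hence $I\les1$ for small $\de$. The slices $S_\tau$ shrink as $\tau$ increases, so integration in
$\tau$ gives
\[
\|\Ga^\al\psi\|_{L^2(S_\tau)}\le\|\Ga^\al\psi\|_{L^2(S_{\tau_0})}+\sqrt I\les1,\qquad|\al|\le N.
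\]
By the embedding $H^2(S_\tau)\subset L^\infty(S_\tau)$, we get $|\Ga^\al\psi|\le C_1$ for
$|\al|\le N-2$. Here $C_1$ is independent of $M$, and we take it at least as large as the constant
in \eqref{init}. Choose $M=2C_1$.

The set of $\tau'\in[\tau_0,\bar\tau)$ for which (B1) and (B2) hold is an interval containing
$\tau_0$. It is relatively open, because (B2) has been improved and (B1) persists by the implicit
function theorem. It is relatively closed, because $f$ is smooth for $\tau<\bar\tau$ and (B2) gives
the uniform bound $\p y/\p z=1/J\ge1/C_M$. So it is all of $[\tau_0,\bar\tau)$.
\end{proof}

\section{Shock formation}\label{S6}

The constant $M$ is now fixed, so \eqref{approx} holds with errors $O(\si)$ for
$\tau_0\le\tau<\bar\tau$.

\subsection{The region behind the pulse}

\begin{lemma}\label{Lint}
For $\tau_0\le\tau<\bar\tau$, the region $0\le z\le2$ is covered by the coordinates
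$(\tau,y,\om)$, with $0\le y\le2+O(\si)$. In the region $z\ge2$,
\[
|\p\phi|+\de|\p^2\phi|\les\sqrt\si\,\de^{1-\eo}.
\]
\end{lemma}

\begin{proof}
For $1\le y\le3$ we have $v_0=0$, so $z=y+O(\si)$ and $J=1+O(\si)$ by \eqref{approx}. This proves
the first claim. Together with (B2) and \eqref{approx}, it also shows that near $z=2$ we have
$f=O(1)$ in $C^5$ and $f_z=O(\si)$ in $C^4$, in the variables $(\tau,z,\om)$. By \eqref{cart},
$U_4\les\si$ on $z=2$.

Apply Lemma \ref{Lstd} with $k=4$ and $\Sigma_t=\{r\le t-2\de\}$. At $\tau_0$, \eqref{loc} gives
$U_4\les\sqrt\si$ for $2\le z\le5$, and $U_4=0$ for $z\ge5$. So $E_4\les\si$ at that time. As long
as $\de^{-1}\int_{\Sigma_t}U_4^2\,dx\le1$, we have $dE_4/d\tau\les E_4+\si$. By Gronwall's
inequality and continuity, $E_4\les\si$ for all $\tau_0\le\tau<\bar\tau$. Hence $U_2\les\sqrt\si$.
\end{proof}

\subsection{Blow-up of the second derivatives}

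\begin{proof}[Proof of $T_*<t^*$ and of Theorem \ref{main}\,{\rm(i)}]
We have $0<J=1+\La g+O(\si)$ for $\tau_0\le\tau<\bar\tau$. By \eqref{neg}, this forces
$\bar\tau<\tau_1$. Therefore
\[
T_*=1+\ka\bar\tau<1+\ka=t^*.
\]
For $\tau\ge\tau_0$ and $0\le z\le2$, formulas \eqref{contact}, \eqref{cart} and \eqref{first}
express $\de^{\eo-1}\p\phi$ as a smooth function of $(\si,\ka,\tau,y,\om,\psi,\Ga\psi)$. So (B2)
and \eqref{chain} give
\begin{equation}\label{bounds}
|\p\phi|\les\de^{1-\eo},\qquad |\p^2\phi|\les\de^{-\eo}J^{-1}.
\end{equation}
Lemmas \ref{Lloc} and \ref{Lint} give the same bounds, without $J^{-1}$, everywhere else.

The function $J_{\min}(\tau)=\min_{S_\tau}J$ is Lipschitz, so it has a limit as
$\tau\to\bar\tau$. A positive limit would contradict \eqref{cont}, in view of \eqref{bounds}. Hence
\begin{equation}\label{Jzero}
J_{\min}(\tau)\to0\quad\text{as }\tau\to\bar\tau.
\end{equation}
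For $\tau$ near $\bar\tau$ the minimum is attained in $0<y<1$, since $J=1+O(\si)$ elsewhere.
Finally, $J=1+b\psi_{yy}=1+bJf_{zz}$, that is,
\[
J^{-1}=1-bf_{zz}=1-b\,\de^{\eo}\p_r^2(r\phi).
\]
Since $b$ and $\p\phi$ are bounded, \eqref{Jzero} gives $\|\p^2\phi(t)\|_{L^\infty}\to\infty$.
\end{proof}

\subsection{The inverse foliation density}

It remains to construct $u$ and to compare $\mu$ with $J$.

\begin{lemma}\label{Leik}
In the coordinates $(\tau,y,\om)$, the eikonal equation in \eqref{eik} for $u=\de h$ is $Q(h)=0$.
\end{lemma}

\begin{proof}
In the coordinates $(\tau,z,\om)$ the eikonal equation is
\begin{equation}\label{eik2}
(1+\si q)(h_z+\si h_\tau)^2=h_z^2+\de^2r^{-2}|\ns h|^2.
\end{equation}
Dividing by $\si(1+\si q)$, as for \eqref{f2}, turns it into
\[
2h_\tau h_z+(2\ell+\si A)h_z^2+\si h_\tau^2-\eta B|\ns h|^2=0.
\]
Now substitute \eqref{chain} and multiply by $J$. In the new coordinates we obtain
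\[
2h_y\big((1-\si z_\tau)h_\tau+\eta B\ns z\cdot\ns h\big)
+J\big(\si h_\tau^2-\eta B|\ns h|^2\big)+\f YJh_y^2=0,
\]
where $Y=-2b\psi_{\tau y}+\si(A+z_\tau^2)-\eta B|\ns z|^2$. By \eqref{J},
$bR=J(A+\ell^2-b\lambda)-A-z_\tau^2$. Since $F=0$, it follows that $Y=Y+bF=\si J\gamma$. The
equation is thus $(1-\si z_\tau)Q(h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
We use the method of characteristics in the following form. Consider
\begin{equation}\label{HJ}
h_\tau=\si\mathcal H(\tau,y,\om,h_y,\ns h)
\end{equation}
on a time interval of length at most $2$. Assume that $\mathcal H$ is smooth and is $O(1)$ in
$C^2$ for $(h_y,\ns h)$ near $(1,0)$. Let the initial value be smooth and equal to $y+O(\si)$ in
$C^2$. The Hamiltonian vector field is $O(\si)$ in $C^1$, so its flow is $O(\si)$-close to the
identity in $C^1$. The graph of the initial differential therefore remains a graph. This gives a
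smooth solution on the whole time interval, over the initial region shrunk by $O(\si)$. At each
time it satisfies $h=y+O(\si)$ in $C^2$.

We apply this twice. For $0\le\theta\le2$ and $-1\le z\le3$, the branch $\p_tu>0$ of \eqref{eik2} is
\[
h_\theta=(1+\si q)^{-1/2}\big(h_z^2+\de^2r^{-2}|\ns h|^2\big)^{1/2}-h_z,\qquad h|_{\theta=0}=z.
\]
By Lemma \ref{Lloc}, this has the form \eqref{HJ} in the variables $(\theta,z,\om)$. Hence
$h=z+O(\si)$ in $C^2$ at each time, and $\mu=1+O(\si)$. This proves \eqref{mu} for $\tau\le\tau_0$.

For $\tau_0\le\tau<\bar\tau$, we start from $-\f12\le y\le\f52$; note that $y=z$ and $\psi=0$ for
$z<0$. By \eqref{Q} and Proposition \ref{Pinf}, $Q(h)-2h_\tau h_y$ is a quadratic form in $dh$ whose
coefficients are $O(\si)$ in $C^{N-4}$. By the implicit function theorem, the equation $Q(h)=0$
takes the form \eqref{HJ} near $dh=dy$. So $h$ continues to all $\tau<\bar\tau$, on a region that
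contains $0\le z\le2$ by Lemma \ref{Lint}, and
\[
h=y+O(\si),\qquad h_y=1+O(\si),\qquad h_\tau=O(\si).
\]
By \eqref{cart} and \eqref{chain},
\[
\p_tu=J^{-1}(1-\si z_\tau)h_y+\si h_\tau=J^{-1}\big(1+O(\si)\big)>0.
\]
The two pieces of $u$ thus solve the same branch of the eikonal equation, so they join smoothly at
$\tau_0$. Moreover,
\[
\mu=\big(1+O(\si)\big)J.
\]
Now \eqref{Jzero} shows that $\min\mu(t,\cdot)\to0$ as $t\to T_*$. Formula \eqref{mu} follows from
\eqref{approx}, because
\[
y=\f u\de+O(\si),\qquad g(y,\om)=-\p_s(\phi_+^p)(-y,\om),\qquad
\La=\f1{2\ka}\int_1^t\f{dt'}{t'^p}+O(\si).
\]
This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
The proof also gives regularity up to the shock in the geometric coordinates $(t,u,\vartheta)$ of
\cite{LY}, where $\vartheta$ is the angular variable transported along the outgoing rays. These
rays are the characteristics used above. Since $\mathcal H$ is bounded in $C^{N-4}$, the map
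$(\tau,u/\de,\vartheta)\mapsto(\tau,y,\om)$ is $O(\si)$-close to the identity in $C^{N-5}$. So for
$1+2\de\le t<T_*$ and $0\le u\le\de$, the function $\de^{\eo-1}\p\phi$ is uniformly bounded in
$C^{N-5}$ with respect to $(\tau,u/\de,\vartheta)$. Here $N$ is arbitrary, provided that $\de$ is
small in terms of $N$.
\end{remark}

\end{document}
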